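\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\inspc}{\mathrm{inspc}}
\newcommand{\inspp}{\mathrm{inspp}}

\title{A short proof of the Chiba--Furuya theorem on induced covers and induced partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Gy\'arf\'as--Sumner conjecture predicts which finite families of forbidden induced subgraphs bound the chromatic number.
Chiba and Furuya answered the corresponding question for the least number of induced stars and induced paths needed to cover, or to partition, the vertex set of a connected graph.

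We give a short proof of their theorem which assumes only Ramsey's theorem.
A single breadth-first tree splits the graph into boundedly many shortest paths and subgraphs with a universal vertex, and the latter are handled by induction on the clique number.
\end{abstract}

\section{Introduction}\label{sec1}

Graphs in this paper are finite and simple, and undefined notation follows \cite{D}.
Given a family $\HH$ of graphs, we call a graph {\it $\HH$-free} if none of its induced subgraphs is isomorphic to a member of $\HH$.
We write $\HH_1\leq \HH_2$ when no member of $\HH_2$ is $\HH_1$-free; in that case all $\HH_1$-free graphs are $\HH_2$-free.
The chromatic number and the clique number of $G$ are denoted by $\chi(G)$ and $\omega(G)$.

A conjecture of Gy\'arf\'as~\cite{G} and Sumner~\cite{S} says that forbidding a complete graph and a tree as induced subgraphs always bounds the chromatic number (see \cite{SS} for a survey and \cite{BB} for recent progress).
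It is an instance of a {\it Ramsey-type problem}: for an invariant $\mu$, determine the finite families $\HH$ with the following property.
\begin{description}
\item[(P-$\mu$)] The invariant $\mu$ is bounded on the class of connected $\HH$-free graphs.
\end{description}
Such problems have been solved for the domination number~\cite{F} and its relatives~\cite{SH}, and for the path cover and path partition numbers~\cite{CF0}, among others.

An {\it induced SP-cover} of a graph $G$ is a family of induced subgraphs, each a star or a path (possibly a single vertex), which together contain every vertex of $G$.
It is an {\it induced SP-partition} if no two members share a vertex.
The smallest sizes of such families are denoted by $\inspc(G)$ and $\inspp(G)$, respectively.
Stars and paths are bipartite, so
\begin{equation}\label{eq-chi}
\chi(G)\leq 2\,\inspc(G)\leq 2\,\inspp(G).
\end{equation}
Motivated by this relation, Chiba and Furuya~\cite{CF} solved the Ramsey-type problems for both invariants.

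The shortest proof known to us is the one in the revised version of \cite{CF}, which incorporates improvements suggested by J.~Sun.
For graphs of bounded diameter it combines a domination bound of Furuya~\cite{F}, a $\chi$-boundedness theorem of Chudnovsky, Scott and Seymour~\cite{CSS}, and a lemma on star partitions of neighborhoods.
For graphs of large diameter it selects several shortest paths recursively and analyzes how they interact.
The purpose of this paper is to give a proof that needs neither these three results nor the recursive selection.

\subsection{Basic definitions}\label{sec1.1}

A path in $G$ is {\it isometric} if it is a shortest path between its ends; such a path is induced.
A {\it cone} is a graph with a vertex, called an {\it apex}, that is adjacent to all the other vertices.
A {\it piece} of $G$ is an induced subgraph that is either a cone or an isometric path of $G$.
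In particular, each single vertex is a piece.

Let $G$ be connected, and fix a vertex $r$.
The {\it layer} $X_i$ is the set of vertices at distance $i$ from $r$.
The ends of any edge lie in the same layer or in consecutive layers.
A {\it breadth-first tree} is obtained by choosing, for every $i\geq 0$ and every vertex of $X_{i+1}$, a neighbor in $X_i$ as its {\it parent}.
In such a tree, a {\it leaf} is a vertex without children, and $V_v$ is the set consisting of $v$ and all its descendants.

By Ramsey's theorem~\cite{R}, for positive integers $a$ and $b$ there is a least integer $R(a,b)$ such that every $K_a$-free graph with at least $R(a,b)$ vertices has an independent set of size $b$.

\subsection{Main result}\label{sec1.2}

Let $n\geq 4$ be an integer.
The graph $S^*_n$ is the star $K_{1,n}$ with every edge subdivided once, and $\tilde S_n$ consists of $n$ triangles that share one vertex and are otherwise disjoint.
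Five more graphs are built from two disjoint paths $y_1y_2\cdots y_n$ and $z_1z_2\cdots z_n$.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item For $F^{(1)}_n$, add vertices $x_1,x_2$ and edges $x_1y_1$, $x_1z_1$, $x_1x_2$.
\item For $F^{(2)}_n$, add a vertex $x_1$ and edges $x_1y_1$, $x_1z_1$, $y_1z_1$.
\item For $F^{(3)}_n$, add vertices $x_1,\ldots,x_n$ and join each of them to $y_1$ and $z_1$.
\item For $F^{(4)}_n$, add vertices $x_1,x_2$ and join each of them to $y_1$ and $z_1$.
\item For $F^{(5)}_n$, do the same as for $F^{(4)}_n$ and also add the edge $x_1x_2$.
\end{itemize}
Put
\begin{align*}
\mathcal{C}_n&=\{K_n,S^*_n,F^{(1)}_n,F^{(2)}_n,F^{(3)}_n\},\\
\mathcal{D}_n&=\{K_n,S^*_n,\tilde S_n,F^{(1)}_n,F^{(2)}_n,F^{(4)}_n,F^{(5)}_n\}.
\end{align*}
Since $F^{(3)}_n$ contains an induced $F^{(4)}_n$, every $\mathcal{D}_n$-free graph is $\mathcal{C}_n$-free.

\begin{thm}[Chiba and Furuya~\cite{CF}]\label{mainthm}
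The following hold for every finite family $\HH$ of connected graphs.
\begin{enumerate}[\upshape(i)]
\item $\HH$ satisfies {\rm (P-inspc)} if and only if $\HH\leq \mathcal{C}_n$ for some integer $n\geq 4$.
\item $\HH$ satisfies {\rm (P-inspp)} if and only if $\HH\leq \mathcal{D}_n$ for some integer $n\geq 4$.
\end{enumerate}
\end{thm}

In Section~\ref{sec2}, we split a graph into boundedly many pieces (Proposition~\ref{prop-pieces}).
We do this inside one breadth-first tree, where different branches are disjoint and can be treated separately, so the edges between them never matter.
In Section~\ref{sec3}, we split cones into stars and paths (Proposition~\ref{prop-if}).
The point is that deleting an apex lowers the clique number, so the bound being proved already applies to what remains.
In Section~\ref{sec4}, one argument gives the lower bounds for all five graphs $F^{(i)}_n$.
Section~\ref{sec5} assembles the theorem.

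Several ingredients come from earlier work, although we prove them here.
The argument with private neighbors in Lemma~\ref{lem-tree} is adapted from Furuya~\cite{F}.
Observation~\eqref{eq-swap} is \cite[Claim~3.1(1)]{CF}, and our use of it follows \cite[Claims~3.6 and~3.7]{CF}.
Covering a cone by means of color classes, and the examples in Section~\ref{sec4} (up to path lengths), are also taken from \cite{CF}.
Coloring a neighborhood by induction on the clique number is standard in the study of $\chi$-boundedness~\cite{SS}.

\section{Cones and isometric paths}\label{sec2}

In this section and the next, $n\geq 4$ is fixed and $\rho=R(n,R(n,n))$.
Note that $\rho\geq R(n,n)$.
In the two lemmas below, $G$ is a connected $\mathcal{C}_n$-free graph with a fixed vertex $r$ and layers $X_0,X_1,\ldots$.

\begin{lem}\label{lem-tree}
There is a breadth-first tree in which every vertex has at most $\rho-1$ non-leaf children.
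\end{lem}
\begin{proof}
For each $i\geq 0$, take a minimal set $D_i\subseteq X_i$ such that every vertex of $X_{i+1}$ has a neighbor in $D_i$, and choose the parents of the vertices of $X_{i+1}$ in $D_i$.
By minimality, each $w\in D_i$ has a neighbor $w'\in X_{i+1}$ that is adjacent to no other vertex of $D_i$.

Suppose that a vertex $v\in X_{i-1}$ has $\rho$ non-leaf children.
They lie in $D_i$.
Since $G$ is $K_n$-free, some $R(n,n)$ of them form an independent set, and this set has a subset $W$ of size $n$ such that $W'=\{w':w\in W\}$ is also independent.
As $v$ has no neighbor in $X_{i+1}$, the set $\{v\}\cup W\cup W'$ induces $S^*_n$, a contradiction.
\end{proof}

We next describe a branch that starts in $X_n$, apart from its last few layers.

\begin{lem}\label{lem-branch}
Fix a breadth-first tree and a vertex $u\in X_n$.
Let $L_i=V_u\cap X_i$, let $k$ be the largest index with $L_k\neq\emptyset$, and let $t=\max\{n,k-n-1\}$.
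\begin{enumerate}[\upshape(1)]
\item For $n\leq i<t$, every vertex of $L_i$ is adjacent to every vertex of $L_{i+1}$.
\item For $n\leq i\leq t$, we have $|L_i|<R(n,n)$, and $|L_i|=1$ if $G$ is $\{F^{(4)}_n,F^{(5)}_n\}$-free.
\end{enumerate}
\end{lem}
\begin{proof}
Since $L_n=\{u\}$, we may assume that $t=k-n-1>n$.
Call a path $P=p_0p_1\cdots p_k$ {\it vertical} if $p_j\in X_j$ for all $j$.
Such a path is induced, and it has the following property for $n<i\leq t$:
\begin{equation}\label{eq-swap}
\text{if $y\in X_i$ has a neighbor on $P$, then $y$ is adjacent to $p_{i-1}$ and $p_{i+1}$.}
\end{equation}
Indeed, the neighbors of $y$ on $P$ are among $p_{i-1},p_i,p_{i+1}$.
If \eqref{eq-swap} fails, then $y$ is not on $P$, and its neighbors on $P$ are one vertex or two consecutive vertices.
Since $P$ has at least $n$ vertices before $p_{i-1}$ and at least $n$ after $p_{i+1}$, we find an induced $F^{(1)}_n$ or $F^{(2)}_n$, respectively.

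Let $Q=q_0q_1\cdots q_k$ be the path in the tree from $r$ to a vertex of $L_k$.
It is vertical, and $q_i\in L_i$ for $n\leq i\leq k$.
For $y\in L_i$, let $Q_y$ be the sequence obtained from $Q$ by replacing $q_i$ with $y$.
We show by induction on $i$, for $n\leq i\leq t$, that $Q_y$ is a vertical path for all $y\in L_i$.
This is clear for $i=n$.
Assume it for some $i<t$, and let $z\in L_{i+1}$ have parent $y_0\in L_i$.
Applying \eqref{eq-swap} to $z$ and $Q_{y_0}$, we see that $z$ is adjacent to $q_{i+2}$.
So for every $y\in L_i$, the vertex $z$ has a neighbor on $Q_y$, and \eqref{eq-swap} shows that $z$ is adjacent to $y$.
In particular, $z$ is adjacent to $q_i$, so $Q_z$ is a vertical path.
This completes the induction and also proves (1).

Now let $n<i\leq t$.
We have shown that every vertex of $L_i$ is adjacent to $q_{i-1}$ and $q_{i+1}$.
Thus, together with the paths $q_{i-n}\cdots q_{i-1}$ and $q_{i+1}\cdots q_{i+n}$, any $n$ independent vertices of $L_i$ induce $F^{(3)}_n$, and any two vertices of $L_i$ induce $F^{(4)}_n$ or $F^{(5)}_n$.
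Since $G$ is $\{K_n,F^{(3)}_n\}$-free, (2) follows.
\end{proof}

\begin{prop}\label{prop-pieces}
The vertices of a connected $\mathcal{C}_n$-free graph $G$ can be covered by at most $\rho^{2n+2}$ pieces.
If $G$ is also $\{F^{(4)}_n,F^{(5)}_n\}$-free, these pieces can be chosen pairwise disjoint.
\end{prop}
\begin{proof}
Take the tree of Lemma~\ref{lem-tree}.
Let $f(v)$ be the least number of pieces of $G$ whose vertex sets have union $V_v$, where the pieces are required to be pairwise disjoint if $G$ is $\{F^{(4)}_n,F^{(5)}_n\}$-free.
We must show that $f(r)\leq\rho^{2n+2}$.

For $v\in X_i$, $h\geq 0$ and $b\geq 1$,
\begin{equation}\label{eq-rec}
\text{if $f(w)\leq b$ for all $w\in V_v\cap X_{i+h}$, then $f(v)\leq \rho^h b$.}
\end{equation}
This is trivial for $h=0$.
For $h\geq 1$, note that $v$ and its leaf children induce a cone, and that the rest of $V_v$ is the disjoint union of the sets $V_w$ over the non-leaf children $w$ of $v$.
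So induction on $h$ gives $f(v)\leq 1+(\rho-1)\rho^{h-1}b\leq\rho^h b$.

By \eqref{eq-rec} with $v=r$ and $h=n$, it suffices to prove that $f(u)\leq\rho^{n+2}$ for each $u\in X_n$.
Define $L_i$, $k$ and $t$ as in Lemma~\ref{lem-branch}, and let $s=\max\{|L_i|:n\leq i\leq t\}$.
Then $s\leq\rho-1$, and $s=1$ when disjoint pieces are required.
The set $V_u$ is the disjoint union of the sets $L_i$ $(n\leq i<t)$ and $V_v$ $(v\in L_t)$.

If $t>n$, list each $L_i$ $(n\leq i<t)$ as $a_{i,1},\ldots,a_{i,s}$, repeating vertices if necessary.
By Lemma~\ref{lem-branch}(1), the sequences $a_{n,j}a_{n+1,j}\cdots a_{t-1,j}$ $(1\leq j\leq s)$ are paths.
They cover these sets $L_i$, and they are isometric because each step goes to the next layer.

For $v\in L_t$, every vertex $w\in V_v\cap X_{t+n+1}$ is a leaf, because $t+n+1\geq k$, and so $f(w)=1$.
Hence $f(v)\leq\rho^{n+1}$ by \eqref{eq-rec}.
Altogether,
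\[
f(u)\leq s+s\rho^{n+1}\leq(\rho-1)(1+\rho^{n+1})\leq\rho^{n+2}.\qedhere
\]
\end{proof}

\section{From cones to induced stars and induced paths}\label{sec3}

The next proposition gives the ``if'' parts of Theorem~\ref{mainthm}.

\begin{prop}\label{prop-if}
Let $\beta=n\rho^{2n+2}$, and let $G$ be a connected graph.
\begin{enumerate}[\upshape(i)]
\item If $G$ is $\mathcal{C}_n$-free, then $\inspc(G)\leq\beta^{\omega(G)-1}$.
\item If $G$ is $\mathcal{D}_n$-free, then $\inspp(G)\leq\beta^{\omega(G)-1}$.
\end{enumerate}
\end{prop}
\begin{proof}
We use induction on $\omega(G)$.
If $\omega(G)=1$, then $G$ is a single vertex.
Let $\omega(G)\geq 2$, and put $c=\beta^{\omega(G)-2}$.
Since $\rho^{2n+2}\cdot nc=\beta^{\omega(G)-1}$, Proposition~\ref{prop-pieces} reduces the problem to showing that every induced cone $C$ in $G$ satisfies $\inspc(C)\leq nc$ in case (i), and $\inspp(C)\leq nc$ in case (ii).

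Let $x$ be an apex of $C$; we may assume that $C$ has other vertices.
Each component $B$ of $C-x$ is a connected induced subgraph of $G$ with $\omega(B)<\omega(G)$, so the induction hypothesis applies to it.

(i) We have $\inspc(B)\leq c$ for each component $B$, and hence $\chi(C-x)\leq 2c$ by \eqref{eq-chi}.
Each color class induces a star together with $x$.
Thus $\inspc(C)\leq 2c\leq nc$.

(ii) At most $n-1$ components of $C-x$ contain an edge, since $n$ edges from distinct components induce $\tilde S_n$ together with $x$.
Each of these components $B$ has $\inspp(B)\leq c$.
The remaining vertices of $C$, including $x$, induce a star or a single vertex.
Thus $\inspp(C)\leq (n-1)c+1\leq nc$.
\end{proof}

\begin{remark}
Six further invariants are treated in \cite[Theorems~5.1 and~5.2]{CF}, and the upper bounds there follow at once.
If the path $P_n$ of order $n$ is forbidden, then so is every $F^{(i)}_n$, and the paths given by Proposition~\ref{prop-if} can be broken into single vertices; this leaves only stars.
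If $K_n$ and $K_{1,n}$ are forbidden, then so are $S^*_n$ and $F^{(3)}_n$, and each cone has at most $R(n,n)$ vertices; breaking the cones of Proposition~\ref{prop-pieces} into single vertices leaves only isometric paths.
\end{remark}

\section{Graphs that need many stars and paths}\label{sec4}

This section prepares the ``only if'' parts.
Let $n\geq 4$.

\begin{lem}\label{lem-small}
Each of $\inspc(K_n)$, $\inspc(S^*_n)$ and $\inspp(\tilde S_n)$ is at least $n/2$.
\end{lem}
\begin{proof}
An induced star or path contains at most two vertices of $K_n$, and at most two of the $n$ vertices of degree one in $S^*_n$.
In an induced SP-partition of $\tilde S_n$, delete the member containing the common vertex of the triangles.
A vertex of each triangle remains, and the remaining vertices of different triangles lie in different components.
So there are at least $n$ other members.
\end{proof}

For $1\leq i\leq 5$, let $G^{(i)}_n$ be the connected graph obtained by placing $n$ disjoint copies of $F^{(i)}_n$ in a row and joining the vertex $z_n$ of each copy but the last to the vertex $y_n$ of the next copy.

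\begin{lem}\label{lem-chain}
\begin{enumerate}[\upshape(1)]
\item We have $\inspc(G^{(i)}_n)\geq n/2$ for $i\in\{1,2,3\}$, and $\inspp(G^{(i)}_n)\geq n/2$ for $i\in\{4,5\}$.
\item Every connected induced subgraph of $G^{(i)}_n$ with at most $n$ vertices is isomorphic to an induced subgraph of $F^{(i)}_n$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Suppose that $\PP$ is an induced SP-cover of $G^{(i)}_n$ with $|\PP|<n/2$, and that it is a partition if $i\in\{4,5\}$.
Mark the ends of each member that is a path, and the center of each other member.
Fewer than $n$ vertices are marked, so some copy $F$ of $F^{(i)}_n$ has no marked vertex.

Consider a member $P\in\PP$ that contains a vertex $x_j$ of $F$.
Since $x_j$ and its neighbors are unmarked, $P$ is a path, and its ends lie outside $F$.
The only edges that can leave $F$ are one at $y_n$ and one at $z_n$, so $P$ meets $F$ in an induced $y_n$-$z_n$ path.
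Hence every $x_j$ of $F$ lies on an induced $y_n$-$z_n$ path of $F$ that is part of a member of $\PP$.

For $i=1$ no such path contains $x_2$, and for $i=2$ none contains $x_1$.
For $i\geq 3$, each such path contains only one of the vertices $x_j$.
If $i=3$, this forces $|\PP|\geq n$.
If $i\in\{4,5\}$, it forces two different members to contain $y_n$.
Each case is a contradiction.

(2) Let $A$ be such a subgraph.
The vertices $y_1$, $z_1$ and $x_j$ of a copy have distance at least $n$ from all vertices outside that copy.
So if $A$ contains one of them, it lies within that copy.
Deleting these vertices from all copies leaves a disjoint union of paths.
So otherwise $A$ is a path with at most $n$ vertices, and is isomorphic to a subpath of $y_1y_2\cdots y_n$.
\end{proof}

\section{Proof of the main result}\label{sec5}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Let $(\mu,\mathcal{F}_n)$ be $(\inspc,\mathcal{C}_n)$ for (i), and $(\inspp,\mathcal{D}_n)$ for (ii).

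If $\HH\leq\mathcal{F}_n$ for some $n\geq 4$, then every connected $\HH$-free graph $G$ is $\mathcal{F}_n$-free.
In particular $\omega(G)\leq n-1$, and Proposition~\ref{prop-if} gives $\mu(G)\leq\beta^{n-2}$.
Thus $\HH$ satisfies (P-$\mu$).

Conversely, suppose that $\mu(G)\leq c$ for all connected $\HH$-free graphs $G$.
As $\HH$ is finite, we can choose $n\geq 4$ such that $n>2c$ and every member of $\HH$ has at most $n$ vertices.
Let $F\in\mathcal{F}_n$; we show that $F$ is not $\HH$-free, using $\inspc\leq\inspp$ where needed.
If $F$ is $K_n$, $S^*_n$ or $\tilde S_n$, this holds because $\mu(F)\geq n/2>c$ by Lemma~\ref{lem-small}.
If $F=F^{(i)}_n$, then $\mu(G^{(i)}_n)\geq n/2>c$ by Lemma~\ref{lem-chain}(1), so $G^{(i)}_n$ contains an induced copy of a member of $\HH$.
This member is connected and has at most $n$ vertices, so $F$ also contains an induced copy of it by Lemma~\ref{lem-chain}(2).
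Therefore $\HH\leq\mathcal{F}_n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB}
M.~Bierbaumer and M.~Buci\'c,
Polylogarithmic bound for the Gy\'arf\'as--Sumner conjecture,
arXiv:2611.06699.

\bibitem{CF0}
S.~Chiba and M.~Furuya,
Ramsey-type results for path covers and path partitions,
Electron. J. Combin. {\bf 29}(4) (2022), doi:10.37236/10639.

\bibitem{CF}
S.~Chiba and M.~Furuya,
Ramsey-type problems on induced covers and induced partitions toward the Gy\'arf\'as--Sumner conjecture,
arXiv:2205.14466.

\bibitem{CSS}
M.~Chudnovsky, A.~Scott and P.~Seymour,
Induced subgraphs of graphs with large chromatic number. XII. Distant stars,
J. Graph Theory {\bf 92} (2019) 237--254.

\bibitem{D}
R.~Diestel,
{\it Graph Theory} (5th edition), Graduate Texts in Mathematics {\bf 173}, Springer (2017).

\bibitem{F}
M.~Furuya,
Forbidden subgraphs for constant domination number,
Discrete Math. Theor. Comput. Sci. {\bf 20}(1) (2018) \#19.

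\bibitem{G}
A.~Gy\'arf\'as,
On Ramsey covering-numbers,
in: {\it Infinite and Finite Sets}, Colloq. Math. Soc. J\'anos Bolyai {\bf 10}, North-Holland (1975) 801--816.

\bibitem{R}
F.~P.~Ramsey,
On a problem of formal logic,
Proc. London Math. Soc. (2) {\bf 30} (1930) 264--286.

\bibitem{SS}
A.~Scott and P.~Seymour,
A survey of $\chi$-boundedness,
J. Graph Theory {\bf 95} (2020) 473--504.

\bibitem{S}
D.~P.~Sumner,
Subtrees of a graph and the chromatic number,
in: {\it The Theory and Applications of Graphs}, Wiley (1981) 557--576.

\bibitem{SH}
J.~Sun and X.~Hou,
Ramsey-type results on parameters related to domination,
arXiv:2308.07667.

\end{thebibliography}

\end{document}
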